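\documentclass[a4paper]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,enumitem}
\setlist[enumerate,1]{label=\textup{(\alph*)}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\bE{\mathbb E}
\newcommand\bP{\mathbb P}
\newcommand\bR{\mathbb R}
\newcommand\bT{\mathbb T}
\newcommand\cC{\mathcal C}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\Const{C_\#}
\newcommand\const{c_\#}
\newcommand\bo{\bar\omega}
\newcommand\ho{\hat\omega}
\newcommand\bt{\bar\theta}

\begin{document}
\title[Fast-slow systems and diffusions: a short proof]{A short route from fast-slow partially hyperbolic systems to Freidlin--Wentzell random systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Simoi, Liverani, Poquet and Volk showed that the slow variable of a fast-slow partially hyperbolic map can be coupled with a Freidlin--Wentzell diffusion, to within a single step and for long times. We give a short proof that needs no local limit theorem, large deviations, Dolgopyat estimate or heat kernel asymptotics. It yields an explicit error and corrects the lower end of the time range. We also give a direct proof of their theorem on the central foliation.
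\end{abstract}
\maketitle

\section{Introduction}
The paper \cite{DLPV} deals with the maps of $\bT^2$
\begin{equation}\label{eq:map}
F_\ve(x,\theta)=(f(x,\theta),\theta+\ve\omega(x,\theta))\mod 1,
\end{equation}
where $f,\omega$ are of class $\cC^5$, $\partial_xf\ge\lambda>1$ and $\ve>0$ is small. The initial condition is random, with the law $\mu_\ell$ of a standard pair $\ell$. This is a smooth density on an almost horizontal curve, whose mean height we call $\theta^*_\ell$ (see Section \ref{sec:recap}). We write $(x_n,\theta_n)=F_\ve^n(x_0,\theta_0)$.

Let $\mu_\theta$ be the absolutely continuous invariant probability of $f_\theta=f(\cdot,\theta)$, and set
\[
\bo(\theta)=\mu_\theta(\omega(\cdot,\theta)),\qquad \ho=\omega-\bo,\qquad
\sigma^2(\theta)=\mu_\theta(\ho^2)+2\sum_{m\ge1}\mu_\theta(\ho\cdot\ho\circ f_\theta^m).
\]
As in \cite{DLPV}, the standing assumption is
\begin{itemize}
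\item[(A1)] there is no $\theta$ for which $\omega(\cdot,\theta)$ is $f_\theta$-cohomologous to a constant.
\end{itemize}

\subsection{Long times}
Let $\theta_\ve(t)$ be the piecewise linear path with $\theta_\ve(\ve n)=\theta_n$. It is to be compared with the solution of
\begin{equation}\label{eq:fw}
d\eta=\bo(\eta)\,dt+\sqrt\ve\,\sigma(\eta)\,dB,\qquad \eta(0)=\theta^*_\ell .
\end{equation}

\begin{thm}\label{thm:main}
Assume \textup{(A1)} and fix $r>0$. There are $C,\ve_0>0$ such that, for all $\ve\in(0,\ve_0)$, all standard pairs $\ell$ and all $t>0$, some coupling of $\theta_\ve(t)$ and $\eta(t)$ satisfies
\[
\bP\big(|\theta_\ve(t)-\eta(t)|>r\ve\big)\le C\,\ve^{1/2}|\log\ve|^4\,\big(t^{-1/2}+t\big).
\]
\end{thm}

Taking $r=1/2$, we get $\bP(|\theta_\ve(t)-\eta(t)|\ge\ve)=\cO(\ve^{1/2-\beta})$ whenever $0<\alpha<\beta$ and $t\in[\ve^{2\alpha},\ve^{-\alpha}]$. The main result of \cite{DLPV}, Corollary 3.3 there, states this bound for $t\in[\ve^{1/2000},\ve^{-\alpha}]$. For $\beta>1/4000$ that statement is contained in Theorem \ref{thm:main}. For $\beta<1/4000$ it is false at the left endpoint, because the term $(\ve/t)^{1/2}$ is really present (Section \ref{ss:sharp}). For the single value $\beta=1/4000$ we obtain it, near that endpoint, only up to the logarithmic factor.

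The proof in \cite{DLPV} rests on the local limit theorem of \cite{DL}, a paper of two hundred pages that uses complex standard pairs and Dolgopyat estimates. It also uses large deviations and Kifer's expansion of the transition density \cite{Ki}. We know of no later simplification; the recent work \cite{DFF} still builds on \cite{DL}.

Two observations shorten the argument. First, a coupling at distance $r\ve$ involves only the waves $e^{i\xi\theta/\ve}$ with $\xi$ bounded. Second, such a wave can be transported backwards along the averaged flow, with an explicit amplitude, so that its expectation is almost conserved by $F_\ve$. The error made in one step carries a factor $\xi$, and for this reason a crude comparison with the frozen map $f_\theta$ over $\cO(|\log\ve|)$ steps suffices. We do not recover the estimates of \cite{DL} on intervals much shorter than $\ve$, which the theorem does not need.

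The ingredients have a history. Standard pairs are due to Dolgopyat \cite{Do}, and the comparison with frozen orbits is the shadowing of \cite[Lemma 4.1]{DL}. The transported wave is a WKB ansatz, used in the manner of Lindeberg; the closest precedent we know is Bakhtin's work on Cram\'er asymptotics \cite{Ba}. Band-limited minorants go back to Esseen, Beurling and Selberg. Bounded frequencies are combined with Strassen's theorem, for instance, in \cite{Go}.

\subsection{Arbitrarily long times}
The second result of \cite{DLPV}, Theorem 7.1 there, concerns sinks of the averaged dynamics with positive central Lyapunov exponent. The central foliation then consists of smooth circles but is not absolutely continuous. In Section \ref{sec:lyap} we obtain the positivity from Theorem \ref{thm:main} and one Lyapunov function. In Section \ref{sec:fol} we treat the foliation by elementary means, without assuming that a physical measure exists.

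\tableofcontents

\section{Classical tools: a recap}\label{sec:recap}
We lift $\theta$ to $\bR$; estimates for the lifts imply those on $\bT$. The positive constants $\Const,\const$ may change at each occurrence. They do not depend on $\ve,\ell,t$ or the frequency $\xi$, and $\ve$ is always small.

\subsection{Standard pairs}
Fix $\delta\in(0,1/4)$ and constants $c_1,c_2,c_3$. A \emph{standard pair} $\ell$ consists of an interval $I$ with $|I|\in[\delta,2\delta]$, a function $G\in\cC^2(I)$ and a probability density $\rho\in\cC^1(I)$, with
\begin{equation}\label{eq:pair}
|G'|\le c_1\ve,\qquad |G''|\le c_2,\qquad |\rho'/\rho|\le c_3 .
\end{equation}
The measure $\mu_\ell$ is the image of $\rho\,dx$ under $x\mapsto(x,G(x))$, and $\theta^*_\ell=\int G\rho$. Thus $|G-\theta^*_\ell|\le\Const\ve$. For large $c_i$ this class contains the standard pairs of \cite{DLPV}.

\begin{lem}\label{lem:pairs}
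Fix $C_*>0$, and choose $c_1,c_2,c_3$ large, in this order. Let $F=F_\ve$, or let $F$ be any $\cC^2$ map with $\|F-F_\ve\|_{\cC^1}\le\ve$ and $\|D^2F\|_\infty\le C_*$. Then $F^k_*\mu_\ell$ is a finite convex combination of standard pairs, for all $k$ and $\ell$.
\end{lem}
\begin{proof}
Write $F(x,G(x))=(p(x),q(x))$. Then $p'\ge\lambda_1:=(1+\lambda)/2$ and, with $C$ independent of the $c_i$,
\[
|q'|\le(1+C\ve)c_1\ve+C\ve,\qquad |q''|\le(1+C\ve)c_2+C,\qquad |p''|\le C(1+c_2).
\]
The image has graph $\tilde G=q\circ p^{-1}$ and density $\tilde\rho=(\rho/p')\circ p^{-1}$, so
\[
\|\tilde G'\|\le\frac{\|q'\|}{\lambda_1},\qquad
\|\tilde G''\|\le\frac{\|q''\|+\|\tilde G'\|\|p''\|}{\lambda_1^2},\qquad
\Big\|\frac{\tilde\rho'}{\tilde\rho}\Big\|\le\frac{c_3+\|p''\|}{\lambda_1}.
\]
Hence \eqref{eq:pair} is preserved. Cut $p(I)$ into intervals of length in $[\delta,2\delta]$ and iterate.
\end{proof}

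\subsection{The frozen maps}
Let
\[
\cL_{\theta,\zeta}g(y)=\sum_{f_\theta(x)=y}\frac{e^{i\zeta\omega(x,\theta)}g(x)}{f_\theta'(x)} .
\]
The following standard facts about expanding circle maps are the only dynamical input that we quote.

\begin{prop}\label{prop:spec}
There are $\zeta_0>0$ and $\gamma\in(0,1)$ such that, uniformly in $\theta$:
\begin{enumerate}
\item For complex $|\zeta|\le2\zeta_0$, the operator $\cL_{\theta,\zeta}$ has an eigenvalue $e^{P(\theta,\zeta)}$, an eigenfunction $h_{\theta,\zeta}$ of integral one, and an eigenfunctional $m_{\theta,\zeta}$, with
\[
\|\cL_{\theta,\zeta}^kg-e^{kP}m_{\theta,\zeta}(g)h_{\theta,\zeta}\|_\infty\le\Const\gamma^k\|g\|_{\cC^1}.
\]
Moreover $h_{\theta,0}$ is the density of $\mu_\theta$, $m_{\theta,\zeta}(1)=1+\cO(\zeta)$, and $P=i\bo\zeta-\frac12\sigma^2\zeta^2+\cO(\zeta^3)$.
\item $P$ and $h_{\theta,\zeta}\in\cC^0$ are holomorphic in $\zeta$ and $\cC^3$ in $\theta$, with bounded derivatives. In particular $\bo,\sigma^2\in\cC^3$. By \textup{(A1)}, $\sigma>0$.
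\item Given $0<\xi_1<R$, there are $C>0$ and $\gamma_1<1$ with $\|\cL_{\theta,\zeta}^k\|_{\cC^1}\le C\gamma_1^k$ for all real $\zeta$ such that $\xi_1\le|\zeta|\le R$.
\end{enumerate}
\end{prop}

Part (a) is the analytic perturbation of a spectral gap \cite{HH}. The dependence on $\theta$ in (b) is \cite[Theorem 8.1]{GL}, on the spaces $\cC^0,\dots,\cC^4$. For (c), the Lasota--Yorke inequality, spectral stability \cite{KL} and compactness reduce the claim to the absence of eigenvalues of modulus one. Such an eigenvalue gives a continuous $v$ with $|v|=1$ and $e^{i\zeta\omega}v=\mathrm{const}\cdot v\circ f_\theta$. Comparing degrees shows that $v$ has degree zero, and taking logarithms then contradicts (A1).

\subsection{Couplings}
For probabilities $\mu,\nu$ on $\bR$ put
\[
d_r(\mu,\nu)=\sup_{A\text{ closed}}\big(\nu(A)-\mu(A^r)\big),
\]
where $A^r$ is the closed $r$-neighbourhood of $A$. By Strassen's theorem \cite{St}, $d_r(\mu,\nu)$ is the minimum of $\bP(|X-Y|>r)$ over all couplings. So $d_r$ is symmetric, and $d_0$ is the total variation distance. From the definition, $d_r$ is convex under mixtures and $d_{r+r'}(\mu,\nu)\le d_r(\mu,\pi)+d_{r'}(\pi,\nu)$. We identify random variables with their laws.

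\begin{lem}\label{lem:smooth}
For each $r\in(0,1]$ there are $R,C\ge1$ such that, for every random variable $X$ and every $V\ge2$,
\[
d_r\big(X,N(0,V)\big)\le C\varrho\sqrt{V\log V},\qquad
\varrho:=\frac1V+\int_{-R}^R\big|\bE e^{i\xi X}-e^{-V\xi^2/2}\big|\,d\xi .
\]
\end{lem}
\begin{proof}
Let $\mu$ be the law of $X$, and let $\nu=N(0,V)$ have density $p$, so that $|p'|\le1/V$. Fix an even probability density $k$ in the Schwartz class, with Fourier transform supported in $[-1,1]$. Put $k_R(x)=Rk(Rx)$ and $q=\mu*k_R$. Fourier inversion and the bound on $p'$ give $\|q-p\|_\infty\le\Const\varrho$.

Let $w(x)=(1+|x|)^{-3}$. Since $w(x-y)\ge w(x)w(y)$, we have $w\le\Const\,w*k$. For $J=[a,b]$,
\[
|\mathbf 1_J-\mathbf 1_J*k_R|(x)\le\Const\big[w(R(x-a))+w(R(x-b))\big].
\]
Integrating against $\mu$ we find, with $C_1$ depending only on $k$,
\[
\begin{split}
\mu(J)&\ge\int_Jq-\Const\sum_{e\in\{a,b\}}\int w(R(y-e))\,q(y)\,dy\\
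&\ge\nu(J)-\frac{C_1}R\big(p(a)+p(b)\big)-\Const\varrho\,(1+|J|).
\end{split}
\]
Apply this to $J^r$. As $\nu(J^r)\ge\nu(J)+r\big(p(a-r)+p(b+r)\big)-\Const/V$, any $R\ge C_1/r$ gives
\begin{equation}\label{eq:interval}
\mu(J^r)\ge\nu(J)-\Const\varrho\,(1+|J|).
\end{equation}

Now let $A$ be closed, $L=\sqrt{V\log V}$ and $A_0=A\cap[-L,L]$. Then $\nu(A\setminus A_0)\le V^{-1/2}$. The set $A_0^r$ is a disjoint union of at most $1+L/r$ intervals $J_i^r$, where the $J_i\subset[-L,L]$ cover $A_0$. Summing \eqref{eq:interval} over them gives $\mu(A^r)\ge\nu(A)-C\varrho L$.
\end{proof}

\section{The map versus the diffusion}\label{sec:main}
Let $\bt(t,\theta)$ be the flow of $\bo$. It is $\cC^3$ in $\theta$, and primes will denote derivatives in $\theta$. Define
\[
v(t,\theta)=\int_0^t\sigma^2(\bt(s,\theta))\,\bt'\big(t-s,\bt(s,\theta)\big)^2ds,\qquad
Q_t(\theta)=N\big(\bt(t,\theta),\ve v(t,\theta)\big).
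\]
For $t\le2$ we have $v\ge\const t$ and $\|v(t,\cdot)\|_{\cC^2}\le\Const t$. Both processes will be compared with the Gaussian kernel $Q_t$.

Fix $r\in(0,1]$, and set $\xi_1=\zeta_0/\sup_{t\le2}\|\bt'(t,\cdot)\|_\infty$. Take $R>\xi_1$ as in Lemma \ref{lem:smooth}. Let $K=\lceil\Const|\log\ve|\rceil$ be such that $\gamma^K,\gamma_1^K\le\ve^2$. Finally, write
\[
\langle B\rangle_{\theta,\zeta}=\int_\bT B(x,\theta)\,h_{\theta,\zeta}(x)\,dx .
\]

\subsection{Freezing the slow variable}
\begin{lem}\label{lem:freeze}
Let $B$ be a function on $\bT\times\bR$, and let $\|B\|$ be its supremum norm plus its Lipschitz constant. Let $\Phi:\bR\to\bR$ satisfy $|\Phi''|\le\Const$. Assume that either
\begin{enumerate}
\item $|\Phi'(\theta)|\le\zeta_0$ and $\langle B\rangle_{\theta,\Phi'(\theta)}=0$ for all $\theta$, or
\item $\xi_1\le|\Phi'(\theta)|\le R$ for all $\theta$.
\end{enumerate}
Then, for all standard pairs and all $k\ge K$,
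\[
\big|\bE\big[e^{i\Phi(\theta_k)/\ve}B(x_k,\theta_k)\big]\big|\le\Const\ve K^2\|B\| .
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem:pairs} we may take $k=K$. Put $\theta^*=\theta^*_\ell$, $\zeta=\Phi'(\theta^*)$ and $f_*=f_{\theta^*}$, and lift $x$ to $\bR$. For $j\le K$ we have $|\theta_j-\theta^*|\le\Const\ve K$.

Define a frozen orbit backwards, by $y_K=x_K$ and $y_j=f_*^{-1}(y_{j+1})$. Then
\[
|x_j-y_j|\le\lambda^{-1}\big(|x_{j+1}-y_{j+1}|+\Const\ve K\big),
\]
whence $|x_j-y_j|\le\Const\ve K$ for all $j\le K$. The images of the standard curve have slope $\cO(\ve)$, so along them $dx_{j+1}/dx_j=f_*'(y_j)+\cO(\ve K)$. Therefore
\begin{equation}\label{eq:shadow}
y_0=x_0+\cO(\ve K),\qquad \frac{dy_0}{dx_0}=1+\cO(\ve K^2).
\end{equation}
In addition, $B(x_K,\theta_K)=B(y_K,\theta^*)+\cO(\ve K\|B\|)$ and, by Taylor's formula,
\[
\frac{\Phi(\theta_K)-\Phi(\theta^*)}\ve=\zeta\,\frac{G(x_0)-\theta^*}\ve+\zeta\sum_{j<K}\omega(y_j,\theta^*)+\cO(\ve K^2).
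\]

The function $\tilde\rho=\rho\,e^{i\zeta(G-\theta^*)/\ve}$ has bounded $\cC^1$ norm on $I$. By \eqref{eq:shadow}, the change of variable $x_0\mapsto y_0$ alters the density $\tilde\rho\mathbf 1_I$ by $\cO(\ve K^2)$ in $L^1$. At a further cost $\cO(\ve)$ we replace $\tilde\rho\mathbf 1_I$ by a function $g$ supported in $I$, with $\|g\|_{\cC^1(\bT)}\le\Const/\ve$. So the expectation equals
\[
e^{i\Phi(\theta^*)/\ve}\int_\bT\big(\cL^K_{\theta^*,\zeta}g\big)(y)\,B(y,\theta^*)\,dy+\cO(\ve K^2\|B\|).
\]
The integral is $\cO(\ve\|B\|)$. In case (a) this follows from Proposition \ref{prop:spec}(a), since $h_{\theta^*,\zeta}$ contributes zero. In case (b) it follows from Proposition \ref{prop:spec}(c).
\end{proof}

\subsection{Times of order one}
\begin{prop}\label{prop:block}
Let $t\in(0,2]$ and $\theta^*=\theta^*_\ell$. For both $X=\theta_\ve(t)$ and $X=\eta(t)$,
\[
d_{r\ve}\big(X,Q_t(\theta^*)\big)\le\Const K^4(\ve/t)^{1/2}.
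\]
\end{prop}
\begin{proof}
Let $n=\lfloor t/\ve\rfloor$ and $V=v(t,\theta^*)/\ve$. We may assume $n\ge K^2$, as otherwise the bound is trivial. Then $\const n\le V\le\Const n$. By Lemma \ref{lem:smooth}, applied to $(X-\bt(t,\theta^*))/\ve$, it is enough to prove
\begin{equation}\label{eq:goal}
\int_{-R}^R\Big|\bE e^{i\xi X/\ve}-e^{i\xi\bt(t,\theta^*)/\ve-V\xi^2/2}\Big|\,d\xi\le\Const\frac{K^3}n .
\end{equation}
We shall use $\ve\le2/n$ and the elementary bound
\begin{equation}\label{eq:int}
\int_{-R}^R(|\xi|+\ve)\,e^{-\const m\xi^2}d\xi\le\frac{\Const}{m+1},\qquad 0\le m\le2/\ve .
\end{equation}

\smallskip\noindent\emph{Step 1: the diffusion.}
Set
\[
u(\tau,\theta)=a(\tau,\theta)\,e^{i\xi\bt(\tau,\theta)/\ve},\qquad a=e^{-\xi^2v/2\ve}.
\]
Then $\|a(\tau,\cdot)\|_{\cC^2}\le\Const e^{-\const\xi^2\tau/\ve}$. We have $(\partial_\tau-\bo\partial_\theta)\bt=0$ and $(\partial_\tau-\bo\partial_\theta)v=\sigma^2(\bt')^2$. Hence the terms of order $1/\ve$ cancel in
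\[
\Big(\partial_\tau-\bo\partial_\theta-\frac\ve2\sigma^2\partial_\theta^2\Big)u
=-\frac{\sigma^2}2\big(\ve a''+2i\xi\bt'a'+i\xi\bt''a\big)e^{i\xi\bt/\ve}.
\]
It\^o's formula for $u(t-s,\eta(s))$ now gives
\[
\big|\bE e^{i\xi\eta(t)/\ve}-u(t,\theta^*)\big|\le\Const(|\xi|+\ve)\int_0^te^{-\const\xi^2\tau/\ve}d\tau .
\]
By \eqref{eq:int}, the integral of this in $\xi$ is $\cO(\ve K)$. This proves \eqref{eq:goal} for $\eta(t)$.

\smallskip\noindent\emph{Step 2: the map, for $\xi_1\le|\xi|\le R$.}
Put $s_k=1$ for $k<n$ and $s_n=t/\ve-n$, so that $\theta_\ve(t)=\theta_n+\ve s_n\omega(x_n,\theta_n)$. Lemma \ref{lem:freeze}(b), with $\Phi(\theta)=\xi\theta$ and $B=e^{i\xi s_n\omega}$, gives $|\bE e^{i\xi\theta_\ve(t)/\ve}|\le\Const\ve K^2$. The Gaussian term is $\cO(e^{-\const n})$. So this range contributes $\cO(K^2/n)$ to \eqref{eq:goal}.

\smallskip\noindent\emph{Step 3: the transported wave, for $|\xi|\le\xi_1$.}
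We build a discrete version of $u$. For $0\le k\le n$ let
\[
g_k=\bt(\ve s_k,\cdot),\qquad \phi_k=\bt(t-\ve k,\cdot),\qquad \phi_{n+1}=\mathrm{id},
\]
so that $\phi_k=\phi_{k+1}\circ g_k$. The local frequency is $z_k=\xi\phi_k'$, and $|z_k|\le\zeta_0$. Define
\[
M_k(\theta)=\big\langle e^{is_kz_k\ho}\big\rangle_{\theta,z_k(\theta)},\qquad
a_{n+1}=1,\qquad a_k=M_k\cdot a_{k+1}\circ g_k,\qquad u_k=a_ke^{i\xi\phi_k/\ve}.
\]

Since $\langle\ho\rangle_{\theta,0}=0$, we have $\langle\ho\rangle_{\theta,\zeta}=\cO(\zeta)$. Hence $\log\langle e^{is\zeta\ho}\rangle_{\theta,\zeta}$ vanishes to second order at $\zeta=0$, for every $\theta$ and $s\in[0,1]$. We take $\zeta_0$ small from the start. Proposition \ref{prop:spec}(b) and Cauchy's estimates then give $\|\log M_k\|_{\cC^2}\le\Const\xi^2$.

For $k<n$, integrating the eigenvalue equation shows that
\begin{equation}\label{eq:M}
\log M_k=P(\theta,z_k)-i\bo z_k=-\tfrac12\sigma^2z_k^2+\cO(|\xi|^3),\qquad \operatorname{Re}\log M_k\le-\const\xi^2 .
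\end{equation}
Now $\log a_k=\sum_{j=k}^n\log M_j\circ\bt(\ve(j-k),\cdot)$. This has $\cC^2$ norm at most $\Const(n-k+1)\xi^2$, and real part at most $\Const-\const(n-k)\xi^2$. Consequently
\begin{equation}\label{eq:a}
\|a_k\|_{\cC^2}+\|a_{k+1}\|_{\cC^2}\le\Const e^{-\const(n-k)\xi^2},\qquad 0\le k\le n .
\end{equation}
For $k=0$, the quadratic terms in \eqref{eq:M} form a Riemann sum for $v$, so $\log a_0(\theta^*)=-V\xi^2/2+\cO(\xi^2+n|\xi|^3)$. Also $|\theta_0-\theta^*|\le\Const\ve$. It follows that
\begin{equation}\label{eq:start}
\big|\bE u_0(\theta_0)-e^{i\xi\bt(t,\theta^*)/\ve-V\xi^2/2}\big|\le\Const(|\xi|+\ve)\,e^{-\const n\xi^2}.
\end{equation}

\smallskip\noindent\emph{Step 4: the wave is almost conserved.}
Put $E_k=(|\xi|+\ve)e^{-\const(n-k)\xi^2}$ and
\[
\theta^+=\theta+\ve s_k\omega(x,\theta)=g_k(\theta)+\ve s_k\ho(x,\theta)+\cO(\ve^2).
\]
Since $g_k'=1+\cO(\ve)$, expanding at $g_k(\theta)$ gives
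\[
\begin{split}
\xi\phi_{k+1}(\theta^+)/\ve&=\xi\phi_k(\theta)/\ve+s_kz_k\ho+\cO(\ve|\xi|),\\
a_{k+1}(\theta^+)&=a_{k+1}\circ g_k+\ve s_k\,(a_{k+1}'\circ g_k)\,\ho+\cO(\ve^2\|a_{k+1}\|_{\cC^2}).
\end{split}
\]
Multiply out, and use \eqref{eq:a}, $e^{is_kz_k\ho}=1+\cO(\xi)$ and $\langle\ho\rangle_{\theta,z_k}=\cO(\xi)$. We obtain
\begin{equation}\label{eq:step}
u_{k+1}(\theta^+)-u_k(\theta)=e^{i\xi\phi_k(\theta)/\ve}B_k(x,\theta)+\cO(\ve E_k),
\end{equation}
where
\[
B_k=(a_{k+1}\circ g_k)\big(e^{is_kz_k\ho}-M_k\big)+\ve s_k\,(a_{k+1}'\circ g_k)\big(\ho-\langle\ho\rangle_{\theta,z_k}\big).
\]
By construction $\langle B_k\rangle_{\theta,z_k(\theta)}=0$. Both $e^{is_kz_k\ho}$ and $M_k$ are within $\cO(\xi)$ of $1$ in $\cC^1$, so $\|B_k\|\le\Const E_k$.

Evaluate \eqref{eq:step} at $(x_k,\theta_k)$ and take expectations. For $k\ge K$ the result is $\cO(\ve K^2E_k)$, by Lemma \ref{lem:freeze}(a) with $\Phi=\xi\phi_k$. For $k<K$ it is trivially $\cO(E_k)$. The sum over $0\le k\le n$ telescopes, and $u_{n+1}(\theta)=e^{i\xi\theta/\ve}$. Therefore
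\[
\big|\bE e^{i\xi\theta_\ve(t)/\ve}-\bE u_0(\theta_0)\big|
\le\Const(|\xi|+\ve)\Big[Ke^{-\const n\xi^2}+\ve K^2\sum_{m=0}^ne^{-\const m\xi^2}\Big].
\]
Add \eqref{eq:start} and integrate in $\xi$ by \eqref{eq:int}. The total is $\cO(K/n+\ve K^2\log n)=\cO(K^3/n)$, which proves \eqref{eq:goal}.
\end{proof}

\subsection{Long times}
\begin{proof}[Proof of Theorem \ref{thm:main}]
We prove the bound with $2r$ in place of $r$. For $t\le2$ it follows from Proposition \ref{prop:block} and the triangle inequality.

For $s\in[1/2,2]$, the Gaussian $Q_s(\theta)$ has standard deviation of order $\sqrt\ve$. Its mean and $\log v$ are Lipschitz in $\theta$. Hence
\begin{equation}\label{eq:lip}
d_0\big(Q_s(\theta),Q_s(\tilde\theta)\big)\le\Const\ve^{-1/2}|\theta-\tilde\theta| .
\end{equation}
Write $\nu Q_s=\int Q_s(\theta)\,\nu(d\theta)$. We claim that, for every probability $\nu$ and every integer $k$,
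\begin{equation}\label{eq:induct}
d_{r\ve}\big(\theta_\ve(\ve k+s),\nu Q_s\big)\le d_{r\ve}(\theta_k,\nu)+\Const K^4\ve^{1/2}.
\end{equation}
Indeed, decompose $F^k_{\ve*}\mu_\ell=\sum p_i\mu_{\ell_i}$ by Lemma \ref{lem:pairs}. By Proposition \ref{prop:block} and convexity, $\theta_\ve(\ve k+s)$ is within $\Const K^4\ve^{1/2}$ of $\sum p_iQ_s(\theta^*_{\ell_i})$ in $d_{r\ve}$. On $\ell_i$ we have $|\theta-\theta^*_{\ell_i}|\le\Const\ve$. Thus \eqref{eq:lip}, with an optimal coupling of $\theta_k$ and $\nu$, puts this mixture within $d_{r\ve}(\theta_k,\nu)+\Const\ve^{1/2}$ of $\nu Q_s$ in $d_0$. This proves \eqref{eq:induct}. The Markov property gives the same inequality for $\eta$.

For $t>2$, write $t=N\tau+s$ with $\tau=\ve\lfloor1/\ve\rfloor$, $s\in[1,2]$ and $1\le N\le2t$. Apply Proposition \ref{prop:block} at time $\tau$, and then \eqref{eq:induct} $N$ times. Both $\theta_\ve(t)$ and $\eta(t)$ lie within $\Const tK^4\ve^{1/2}$ of $\delta_{\theta^*_\ell}Q_\tau^NQ_s$ in $d_{r\ve}$. The triangle inequality and Strassen's theorem finish the proof.
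\end{proof}

\subsection{The lower end of the time range}\label{ss:sharp}
This example is not used elsewhere. Take $f(x)=2x$ and $\omega=a\cos2\pi x$, with any $a>0$. Let $\ell$ be the uniform measure on a segment $[0,2^{-j}]\times\{0\}$, which becomes Lebesgue measure in $x$ after $j$ steps. For $t=\ve n$, put $S=\theta_n/\ve$ and $Z=\eta(t)/\ve\sim N(0,n\sigma^2)$.

Orthogonality gives $\int(\sum_{k<n}\omega\circ f^k)^3dx=\frac34a^3(n-1)$. So Proposition \ref{prop:spec}(a) yields, for fixed $u>0$ and $z=u/\sqrt n$,
\[
\bE e^{zS}=e^{\sigma^2u^2/2}\Big(1+\frac{a^3u^3/8+\cO(u)}{\sqrt n}+o(n^{-1/2})\Big).
\]
Suppose a coupling has $\bP(|S-Z|\ge1)=\Delta$. For each $p>1$, H\"older's inequality gives
\[
\bE e^{zS}\le e^z\,\bE e^{zZ}+C_{p,u}\Delta^{1/p}=e^{\sigma^2u^2/2+u/\sqrt n}+C_{p,u}\Delta^{1/p}.
\]
Choosing $u$ large forces $\Delta\ge c_pn^{-p/2}$ for large $n$. When $t\sim\ve^{1/2000}$ we have $n^{-1/2}\sim\ve^{1/2-1/4000}$, so $\Delta$ is not $\cO(\ve^{1/2-\beta})$ if $\beta<1/4000$. Reduction mod $1$ changes nothing, since $|\theta_n|=o(1)$ and $|\eta(t)|\le1/4$ up to a probability exponentially small in $1/\ve$.

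\section{The central Lyapunov exponent}\label{sec:lyap}
Choose $\Gamma>\|\partial_\theta f\|_\infty/(\lambda-1)$, and $0<\kappa\le1/(2\Gamma)$ with $\lambda-\kappa\|\partial_\theta f\|_\infty>1$. The following properties hold for $F_0$, and so for all $F$ in a $\cC^1$ neighbourhood $\mathcal V$ of $F_0$.
\begin{itemize}
\item $DF$ maps the \emph{unstable cone} $\{|\Delta\theta|\le\kappa|\Delta x|\}$ into itself, and multiplies $\Delta x$ there by a factor larger than a constant greater than $1$.
\item $DF^{-1}$ acts on the directions $(s,1)$ as a uniform contraction of $s\in[-\Gamma,\Gamma]$.
\end{itemize}
The contraction gives a unique invariant continuous function $s_F:\bT^2\to[-\Gamma,\Gamma]$, which depends continuously on $F$:
\[
DF\,(s_F,1)=e^{\vf_F}(s_F\circ F,1).
\]
The vector $(s_F,1)$ spans the central distribution $E^c$. Since $\vf_{F_0}=0$, we may assume $e^{\vf_F}<d:=\deg f_\theta$. Put
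\[
S_n\vf_F=\sum_{k<n}\vf_F\circ F^k,\qquad \chi^+=\limsup_{n\to\infty}\frac1nS_n\vf_F .
\]
On the basin of a physical measure $\mu$, the function $\chi^+$ equals the central exponent $\mu(\vf_F)$.

Let $\psi_*=s_{F_0}\partial_x\omega+\partial_\theta\omega$ and $\bar\psi_*(\theta)=\mu_\theta(\psi_*(\cdot,\theta))$. Then $\vf_{F_\ve}=\ve\psi_*+o(\ve)$ uniformly. We assume
\begin{itemize}
\item[(A2)] $\bo$ has zeros, all of them non-degenerate, and $\bar\psi_*>0$ at each sink.
\end{itemize}

\begin{prop}\label{prop:positive}
Assume \textup{(A1)} and \textup{(A2)}, and fix $C_*$. For each small $\ve>0$, there is a $\cC^1$ neighbourhood of $F_\ve$ in which every $\cC^2$ map with $\|D^2F\|_\infty\le C_*$ has $\chi^+\ge\const\ve$ Lebesgue almost everywhere.
\end{prop}
\begin{proof}
Take a smooth $W$ on $\bT$ that equals $(\theta-\theta_+)^2$ near each source $\theta_+$, is positive elsewhere, and has $\bo W'>0$ off the zeros of $\bo$. Let $U=\log(M\ve+W)$, and let $\mathcal G=\bo\partial_\theta+\frac\ve2\sigma^2\partial_\theta^2$. Near a source, with $z=W/(M\ve)$ and $M$ a large constant,
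\[
\mathcal GU\ge\const\frac z{1+z}+\frac{\sigma^2}M\,\frac{1-z}{(1+z)^2}\ge\frac{\sigma^2}M\,\frac{1+z^2}{(1+z)^2}\ge\frac{\sigma^2}{2M}.
\]
Elsewhere $\mathcal GU=\bo W'/W+\cO(\ve)$. By (A2) there are therefore constants $A,c_0>0$ with $\bar\psi_*+A\,\mathcal GU\ge3c_0$ on $\bT$. The oscillation of $U$ is $\cO(|\log\ve|)$. So, for $T=|\log\ve|^2$, It\^o's formula gives
\[
\frac1T\int_0^T\bE\bar\psi_*(\eta(t))\,dt\ge3c_0-o(1).
\]

Apply Lemma \ref{lem:freeze}(a), with $\Phi=0$, to centred Lipschitz approximations of $\psi_*-\bar\psi_*$. Then apply Theorem \ref{thm:main}. Uniformly in $\ell$ and in $1\le\ve k\le T$, we get
\[
\bE\psi_*(x_k,\theta_k)=\bE\bar\psi_*(\theta_k)+o(1)=\bE\bar\psi_*(\eta(\ve k))+o(1).
\]
Hence, with $n=\lfloor T/\ve\rfloor$, every standard pair satisfies $\mu_\ell(S_n\vf_{F_\ve})\ge2c_0\ve n$. Now fix $\ve$ and $n$. By continuity, $\mu_\ell(S_n\vf_F)\ge c_0\ve n$ for all $\ell$ and all $F$ that are $\cC^1$ close to $F_\ve$.

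Let $J$ be a horizontal segment with normalised length measure $m_J$. As in the proof of Lemma \ref{lem:pairs}, some iterate of $m_J$ is a combination of standard pairs, and so are all later ones. Summing over blocks of length $n$ gives $\liminf_km_J(k^{-1}S_k\vf_F)\ge c_0\ve$. By Fatou's lemma, $m_J(\chi^+)\ge c_0\ve$. As $J$ is arbitrary, $\chi^+\ge c_0\ve$ almost everywhere.
\end{proof}

\subsection{The example}
The family considered in \cite[Section 6.2]{DLPV} is
\begin{equation}\label{eq:example}
f=d\,x+\tau\sin(2\pi\theta)\,b(x),\qquad b(x)=b_1\sin2\pi x+b_2\sin2\pi d\,x,\qquad \omega=\cos2\pi x,
\end{equation}
with $d\ge2$ an integer and $b_1,b_2,\tau>0$ such that $f_\theta$ is expanding. Assumption (A1) holds because $\omega=1$ at the fixed point $x=0$, while $\bo<1$.

We have $\bo(\theta)=g(\tau\sin2\pi\theta)$, where $g$ is $\cC^3$ and $g(0)=0$. Let $\cL$ be the transfer operator of $x\mapsto d\,x$. The derivative of the invariant density with respect to $\tau\sin2\pi\theta$, at $0$, is $-\sum_{k\ge0}\cL^k(\cL b)'=-2\pi b_2\cos2\pi x$. So $g'(0)=-\pi b_2$, and $\theta=0$ is a non-degenerate sink. There
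\[
s_{F_0}(x,0)=-2\pi\tau\sum_{k\ge0}d^{-k-1}b(d^kx),\qquad \bar\psi_*(0)=2\pi^2\tau b_1/d>0 .
\]
Thus (A2) holds whenever the zeros of $\bo$ are non-degenerate and $0$ is the only sink. This is the case for small $\tau$, since the zeros are then $0$ and $1/2$. In \cite{DLPV} the uniqueness of the sink is asserted for all parameters, on numerical grounds. We do not prove that assertion.

\section{The foliation}\label{sec:fol}
From now on the lift of $f$ is $1$-periodic in $\theta$, as it is in \eqref{eq:example}. A $\cC^j$ map $F\in\mathcal V$ is \emph{$j$-pinched} if there are $\lambda_2,\mu_1$ with $\lambda_2^j<\mu_1$ such that $DF^n$ stretches $E^c$ by at most $\Const\lambda_2^n$, and stretches the unstable cone by at least $\const\mu_1^n$.

\begin{thm}\label{thm:fol}
Let $F\in\mathcal V$. Then:
\begin{enumerate}
\item $E^c$ is uniquely integrable, to a foliation with $\cC^1$ leaves;
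\item the leaves are $\cC^j$ if $F$ is $j$-pinched;
\item the leaves are circles of length at most $\sqrt{1+\Gamma^2}$;
\item if $\chi^+>0$ on a set of positive area, the foliation is not absolutely continuous.
\end{enumerate}
\end{thm}

Theorem 7.1 of \cite{DLPV} is the case of maps close to \eqref{eq:example} on which the central exponent is positive, with a physical measure assumed in (d). Proposition \ref{prop:positive} supplies such maps, and for them (d) holds unconditionally. The value $\ve=0$, where $\chi^+=0$, has to be left out of that class.

We use Franks' semiconjugacy for (a) and (c); see \cite{HaH,AR} for general results of this kind. For (b) we use the graph transform of \cite{HPS}. The argument for (d) is that of Ma\~n\'e and of Shub--Wilkinson \cite{SW}.

\subsection{Claims (a) and (c): the leaves are level sets}
Lift $F$ to $\bR^2$, and write $F^n(p)=(x_n,\theta_n)$. Since $x_1-d\,x_0$ is periodic, $H(p)=\lim d^{-n}x_n$ is continuous, $H-x$ is $\mathbb Z^2$-periodic, and $H\circ F=d\,H$.

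If two points have the same value of $H$, the difference of their coordinates $x_n$ stays bounded. For distinct points of a horizontal line it tends to infinity. So each $H(\cdot,\theta)$ is injective, and hence a homeomorphism of $\bR$.

The $n$-th image of a compact arc tangent to $E^c$ has length $o(d^n)$, so $H$ is constant on such an arc. By Peano's theorem, every point lies on a global solution $x=u(\theta)$ of $u'=s_F(u,\theta)$. This solution must be the level set of $H$ through the point. It is therefore unique and $1$-periodic, and $|u'|\le\Gamma$. The homeomorphism $(H,\theta)$ of $\bT^2$ provides the foliation charts.

\subsection{Claim (d): failure of absolute continuity}
In the coordinate $\theta$, the map $F^n$ sends a leaf to a leaf with degree one and derivative $e^{S_n\vf_F}$. So, on every leaf,
\begin{equation}\label{eq:length}
\int_0^1e^{S_n\vf_F(u(\theta),\theta)}\,d\theta=1 .
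\end{equation}
By Markov's inequality and the Borel--Cantelli lemma, $\{\chi^+>0\}$ has zero length in every leaf. If the conditional measures of area on the leaves were absolutely continuous, this set would have zero area.

\subsection{Claim (b): smoothness of the leaves}
By \eqref{eq:length}, $\lambda_2\ge1$. Fix a large $N$. Let $x=u(\theta)$ be a periodic $\cC^j$ graph with $|u'|\le\Gamma$. Its preimage under the lift of $F^N$ is another such graph $x=w(\theta)$, and we write
\[
F^N(w(\theta),\theta)=\big(u(g(\theta)),g(\theta)\big).
\]
The vector $(X,\Theta)=DF^N(1,0)$ satisfies $|\Theta|\le\kappa X$ and $X\ge\const\mu_1^N$. Differentiating once gives
\[
g'\cdot(u',1)=e^{S_N\vf_F}(s_F\circ F^N,1)+(w'-s_F)(X,\Theta).
\]
Take the determinant with $(X,\Theta)$. As $\kappa\Gamma\le1/2$, we find $0<g'\le3e^{S_N\vf_F}\le\Const\lambda_2^N$.

Differentiating $i$ times, for $2\le i\le j$, gives
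\begin{equation}\label{eq:deriv}
\big(X-u'(g)\Theta\big)\,w^{(i)}=(g')^i\,u^{(i)}(g)+\mathcal R_i .
\end{equation}
Here $\mathcal R_i$ is a polynomial in the derivatives of $F^N$ of order at most $i$ and those of $u,w$ of order less than $i$. By pinching, $(g')^i/(X-u'\Theta)\le1/2$ once $N$ is large.

Let $u_{c,m}$ be the graph $F^{-Nm}\{x=d^{Nm}c\}$. On it $H=c+\cO(d^{-Nm})$, so it converges to the leaf $\{H=c\}$, uniformly in $c$ and $\theta$. Its slope converges uniformly to $s_F$, by the contraction of directions.

Suppose that the derivatives of order less than $i$ converge uniformly. Iterating \eqref{eq:deriv} writes $u_{c,m}^{(i)}$ as a sum of $m$ terms. The $k$-th term is $\cO(2^{-k})$ and involves only lower derivatives, so it converges uniformly as $m\to\infty$. Hence $u_{c,m}^{(i)}$ converges uniformly too. By induction on $i$, the leaves are $\cC^j$. \qed

\end{document}
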